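\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Rates for Stochastic Averaging through Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in the averaging principle for elliptic random perturbations of integrable systems with any number of action-dependent frequencies. Under R\"ussmann's condition of order $m$, the weak error is $O(\eps^{2/(m+2)})$ and the root mean square error of time averages is $O(\eps^{3/(2m+4)})$, for every initial point. Both exponents are optimal. For $m=1$, which includes Kolmogorov nondegenerate systems, the normalised error converges to a Brownian motion whose clock is a weighted local time on the resonances.
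\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In action-angle variables $(I,\theta)\in\R^{n'}\times\T^n$, with $\T=\R/2\pi\Z$, and in slow time, a randomly perturbed integrable system reads
\begin{equation}\label{eq:model}
\begin{cases}
\mathrm{d}I=P(I,\theta)\dd t+\sigma(I,\theta)\dd W,\\
\mathrm{d}\theta=\big(\eps^{-1}\omega(I)+P'(I,\theta)\big)\dd t+\sigma'(I,\theta)\dd W,
\end{cases}
\end{equation}
where $W$ is a multidimensional Brownian motion and $\eps\in(0,1]$. The averaging principle replaces the drift and the diffusion matrix of $I$ by their means over $\theta$. We ask how large the resulting error is.

To allow for elliptic equilibria, we work without coordinates. Let $\T^n$ act smoothly on a manifold $M$, with generating vector fields $\partial=(\partial_1,\dots,\partial_n)$. The Fourier modes and the mean of a function are
\[
f_k(x)=\fint_{\T^n}f(\theta x)e^{-ik\cdot\theta}\dd\theta\quad(k\in\Z^n),\qquad \av{f}=f_0,
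\]
and ``invariant'' always refers to this action. Let $\omega:M\to\R^n$ be smooth and invariant, and let $L$ be an elliptic diffusion generator with smooth coefficients. We study the diffusion $X^\eps$ generated by
\[
\cL=\eps^{-1}Z+L,\qquad Z=\omega\cdot\partial .
\]
Averaging $L$ over the action gives an elliptic operator $\bar L$, with $\bar L\varphi=\av{L\varphi}$ for invariant $\varphi$. We call its diffusion $\bar X$. This setting contains \eqref{eq:model} with smooth coefficients and nondegenerate noise, and also systems in Birkhoff coordinates on $\R^{2n}$.

Fix $T>0$ and an invariant, relatively compact open set $D\subset M$ with smooth, possibly empty, boundary. Let $\tau,\bar\tau$ be the exit times of $X^\eps,\bar X$ from $D$. Our standing assumption is R\"ussmann's condition of order $m\geq1$:
\begin{equation}\label{eq:R}
\sum_{j=0}^m|\nabla^j(e\cdot\omega)(x)|>0\qquad\text{for all }x\in\overline D,\ e\in\R^n\setminus\{0\}.
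\end{equation}
For \eqref{eq:model}, Kolmogorov's condition and the isoenergetic condition each give $m=1$. An analytic frequency map on $\R^{n'}$ whose image spans $\R^n$ satisfies \eqref{eq:R} for some $m$. The resonances $\Sigma_k=\{k\cdot\omega=0\}$, $k\neq0$, are typically dense when $n\geq2$.

Without noise, the size of the error is classical. Neishtadt \cite{Nei} proved that for nondegenerate frequencies it is $O(\sqrt\eps)$ on average over the initial data, and Bakhtin \cite{Bak} treated more degenerate frequency maps. Individual trajectories can be captured by a resonance and make an error of order one; see \cite[Section 6.1]{AKN}. With noise, Freidlin and Wentzell \cite{FW} proved that the actions converge in law for every initial point. Huang, Kuksin and Piatnitski \cite{HKP} extended this to unbounded domains, to Birkhoff coordinates and, for mixing systems, to all times; see also \cite{Kuk}. These stochastic theorems come without a rate. Rates are available when the fast motion is itself an elliptic diffusion \cite{Li}, and there are quantitative results for planar flows with closed streamlines \cite{Vuk,DJS}. To our knowledge, neither the order of the error nor its limit law was known for general systems \eqref{eq:model} that cross resonances.

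For a smooth real function $F$ with $\av F=0$, the error made by averaging is
\[
S_t=\int_0^{t\wedge\tau}F(X^\eps_s)\dd s .
\]

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:R}. Let $F$ be as above, and let $\varphi\in C_c^\infty(D)$ be real and invariant. There is a constant $C$ such that for all $\eps\in(0,1]$,
\begin{align}
\sup_{x\in D,\,t\leq T}|\E_xS_t|&\leq C\eps^{\frac2{m+2}},\label{eq:weak}\\
\sup_{x\in D,\,t\leq T}\big|\E_x\varphi(X^\eps_{t\wedge\tau})-\E_x\varphi(\bar X_{t\wedge\bar\tau})\big|&\leq C\eps^{\frac2{m+2}},\label{eq:law}\\
\sup_{x\in D}\E_x\sup_{t\leq T}S_t^2&\leq C\eps^{\frac3{m+2}}.\label{eq:strong}
\end{align}
Conversely, suppose that $|k\cdot\omega|\leq C\dist(\cdot,x_0)^m$ near some $x_0\in D$, where $k\in\Z^n\setminus\{0\}$. For small $\eps$, the reverse inequality then holds, with a positive constant,
\begin{enumerate}
\item in \eqref{eq:weak} if $F_k(x_0)\neq0$, and in \eqref{eq:law} if $(L\varphi)_k(x_0)\neq0$;
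\item in \eqref{eq:strong} if $F_k(x_0)\neq0$ and $|k\cdot\omega|\leq C\dist(\cdot,\Sigma)^m$ near $x_0$, for some smooth hypersurface $\Sigma\ni x_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The example $\omega(I)=I^m$, $F=\cos\theta$ shows that the exponents are optimal for every $m$. When $m=1$, the conditions on $k\cdot\omega$ hold at every point of $\Sigma_k\cap D$. The orders $\eps^{2/3}$ for the weak error and $\eps^{1/2}$ for the root mean square error are then exact as soon as one mode $F_k$ is nonzero somewhere on its resonance.
\end{remark}

\begin{remark}
Suppose that $\sigma=\sigma(I)$ in \eqref{eq:model}, and let $\mathrm{d}\bar I=\av P(\bar I)\dd t+\sigma(\bar I)\dd W$ with $\bar I_0=I_0$. Apply \eqref{eq:strong} to the components of $P-\av P$. The inequalities of Doob and Gr\"onwall then give
\[
\E\sup_{t\leq T\wedge\tau\wedge\bar\tau}|I_t-\bar I_t|^2\leq C\eps^{\frac3{m+2}} .
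\]
For $m=1$ this is Neishtadt's rate $\sqrt\eps$, with no exceptional initial data.
\end{remark}

When $m=1$ we can identify the limit of $S/\sqrt\eps$. Let $\mathcal P$ contain one vector from each pair $\pm k$ of primitive vectors in $\Z^n$. Let $A$ be the diffusion matrix, so that $L$ has principal part $\frac12A:\nabla^2$. For $k\in\mathcal P$ put $a^k=A\nabla(k\cdot\omega)\cdot\nabla(k\cdot\omega)$, which is positive near $\Sigma_k\cap\overline D$. Wherever $a^k>0$, define
\begin{equation}\label{eq:gamma}
\begin{gathered}
f^k(t)=\sum_{j\in\Z}F_{jk}e^{ijt},\qquad
\vartheta^k(t)=\frac1{\av{a^k}}\int_0^t\sum_{j\in\Z}(a^k)_{jk}e^{ijs}\dd s,\\
\gamma^k=\sum_{j\neq0}\frac{2\pi}{|j|}\left|\frac1{2\pi}\int_0^{2\pi}f^k(t)e^{-ij\vartheta^k(t)}\dd t\right|^2 .
\end{gathered}
\end{equation}
Write $\mathsf L^k$ for the semimartingale local time of $k\cdot\omega(\bar X)$ at zero, and $[x]$ for the orbit of $x$.

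\begin{theorem}\label{thm:clt}
Assume \eqref{eq:R} with $m=1$, and fix any initial point in $D$. As $\eps\to0$,
\[
\big([X^\eps_{t\wedge\tau}],\ \eps^{-1/2}S_t\big)_{t\leq T}\ \longrightarrow\ \big([\bar X_{t\wedge\bar\tau}],\ \beta(\Lambda_t)\big)_{t\leq T}
\]
in law in $C([0,T];M/\T^n\times\R)$. Here $\beta$ is a standard Brownian motion independent of $\bar X$, and the clock is the $L^1$-convergent series
\begin{equation}\label{eq:clock}
\Lambda_t=\sum_{k\in\mathcal P}\int_0^{t\wedge\bar\tau}\frac{\gamma^k}{\av{a^k}}(\bar X_s)\dd\mathsf L^k_s .
\end{equation}
\end{theorem}

\begin{remark}
If the functions $a^k$ are invariant, then $\vartheta^k(t)=t$, and in Dirac notation
\[
\mathrm{d}\Lambda_t=2\pi\sum_{k\neq0}|F_k|^2(\bar X_t)\,\delta\big(k\cdot\omega(\bar X_t)\big)\dd t .
\]
This is the expression of quasilinear theory \cite{Kau}. Formula \eqref{eq:gamma} says that for general noise it has to be evaluated in a different resonant angle, determined by the noise.
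\end{remark}

\begin{remark}
Our hypotheses are stronger than those needed for convergence alone. For \eqref{eq:model}, the theorem of \cite{HKP} requires only a null set of resonances and ellipticity in the actions. We use ellipticity in all variables, and we do not treat separatrices.
\end{remark}

\subsection{Preliminaries}
The basic length scale is
\[
\ell=\eps^{\frac1{m+2}} .
\]
We may assume that $\eps$ is small. Constants in $\lesssim$ and $\approx$ are independent of $\eps$, of Fourier indices, and of the points and radii involved. Norms $\|\cdot\|_p$ are $L^p$ norms.

Fix an invariant Riemannian metric. It is convenient to replace $M$, $D$, $L$ by $M\times\T^3$, $D\times\T^3$, $L+\frac12\Delta_{\T^3}$, with the trivial action on the new factor. This adjoins an independent Brownian motion and affects neither the hypotheses nor the conclusions. Let $d$ be the new dimension, and write $L=\frac12\Div(A\nabla)+b\cdot\nabla$.

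Choose a smooth, invariant, relatively compact open set $O\supset\overline D$ such that \eqref{eq:R} holds on $\overline O$, and let $\tau_O$ be the exit time from it. Functions on $O$ are extended by zero. Fix $\mu\geq1+\|\Div b\|_{L^\infty(O)}$ so large that $\mu-L$ is coercive on $H^1_0(O)$. The Dirichlet resolvent is
\[
Rf(x)=(\mu-\cL)^{-1}f(x)=\E_x\int_0^{\tau_O}e^{-\mu t}f(X_t^\eps)\dd t .
\]
Its adjoint $R^*$ is the resolvent of an operator of the same form, with $-Z,-b$ in place of $Z,b$ and the additional term $-\Div b$. Both preserve positivity. The field $Z$ is divergence free and annihilates invariant functions, so it disappears from every energy estimate with an invariant weight. In particular,
\begin{equation}\label{eq:energy}
\|Rf\|_{H^1}^2\lesssim\Big|\int f\,\overline{Rf}\Big|,\qquad\|Rf\|_{H^1}\lesssim\|f\|_{H^{-1}},
\end{equation}
and likewise for $R^*$. All estimates proved for $O$ apply equally to $D$.

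We localise to the tubes $Q_r=Q_r(x)=\T^nB_r(x)$, where $B_r(x)$ is a geodesic ball and $x\in\overline O$. All radii are at most $100r_0$, for a small fixed $r_0$. For invariant $f\geq0$,
\begin{equation}\label{eq:tubes}
\fint_{B_r}f\lesssim\fint_{Q_r}f\lesssim\fint_{B_{3r}}f,\qquad r^d\lesssim|Q_r|\approx|Q_{2r}| .
\end{equation}
Indeed, let $\kappa(r)$ be the Haar probability of $\{\theta:\dist(\theta x,x)<2r\}$. For $y\in Q_r$, the probability that $\theta y\in B_r$ is at most $\kappa(r)$, and the probability that $\theta y\in B_{3r}$ is at least $\kappa(r)$. Hence $\int_{B_r}f\leq\kappa(r)\int_{Q_r}f\leq\int_{B_{3r}}f$. Taking $f=1$ gives $\kappa(r)|Q_r|\approx r^d$, and \eqref{eq:tubes} follows because $\kappa$ is nondecreasing. Cutoffs between tubes are always taken invariant, which is achieved by averaging them.

The extra variables $y\in\T^3$ serve only to give
\begin{equation}\label{eq:occ}
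R\one_{Q_r}+R^*\one_{Q_r}\lesssim r^2 .
\end{equation}
To see this, note that $Q_r\subset\{|y-y_0|<r\}$. The function $(1-\frac12\Delta_{\T^3})^{-1}\one_{\{|y-y_0|<r\}}$ is $O(r^2)$, and is a supersolution for both problems.

Finally, \eqref{eq:R} has two consequences. For $k\neq0$ and $s>0$,
\begin{gather}
|Q_r\cap\{|k\cdot\omega|\leq s\}|\lesssim s^{1/m}r^{-1}|Q_r|,\label{eq:sublevel}\\
\Big(\fint_{B_r}|k\cdot\omega|^2\Big)^{1/2}\approx\sup_{B_{2r}}\big(|k\cdot\omega|+r|\nabla(k\cdot\omega)|\big)\gtrsim|k|r^m .\label{eq:taylor}
\end{gather}
Put $e=k/|k|$. By compactness, some directional derivative of $e\cdot\omega$ of order at most $m$ is uniformly bounded away from zero on $B_{3r}$, in a local chart. The one-dimensional sublevel estimate $|\{|f|\leq s\}|\leq C_js^{1/j}$, valid on an interval where $|f^{(j)}|\geq1$ (see \cite{CCW}), then gives \eqref{eq:sublevel} by Fubini's theorem and \eqref{eq:tubes}. The cases of order zero and of $s\geq1$ are trivial. For the Taylor polynomial of $k\cdot\omega$ of degree $m$, \eqref{eq:taylor} follows from scaling and equivalence of norms. The remainder contributes $O(|k|r^{m+1})$, and is absorbed when $r_0$ is small.

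\subsection{Main ideas of the proof}
As usual in averaging (see for instance \cite{PV}), we express $S$ through a corrector, here $\chi=RF$. The formal corrector $\sum_k i\eps F_k/(k\cdot\omega)$ is singular on every resonance. Noise removes this singularity. Near a zero of order $m$, the process moves a distance $h$ in time $h^2$, and the resonant phase meanwhile changes by $h^{m+2}/\eps$. The phase is therefore randomised at $h=\ell$. This is the balance behind enhanced dissipation in shear flows \cite{BCZ,CZG}. It suggests a bias of order $\ell^2$, and a variance of order $\ell\cdot\ell^2$, the time spent in the layer multiplied by the correlation time.

The difficulty is that $L$ couples all Fourier modes, that the layers are dense, and that we want bounds at every starting point. We use the equation for a single mode only to prove a Poincar\'e inequality, in which the coupling costs no more than the $H^1$ norm. Its proof uses a multiplier on regions where the frequency is large, as in \cite{CZG}. The inequality gains a fractional derivative in the angles. Following the treatment of kinetic equations in \cite{PP,GIMV}, we turn this gain into a mean value inequality on tubes of radius at least $\ell$, uniformly in $\eps$. We then sum the contributions of dyadic shells around the starting orbit. The sum converges because each resonant layer fills only a fraction $\ell/r$ of a tube of radius $r$. For Theorem \ref{thm:clt} we solve the equation inside a layer explicitly, after a change of angle.

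\section{Proof of the Main Results}
We first deduce both theorems from three lemmas about the corrector. These lemmas are proved in Sections \ref{sec:bounds} and \ref{sec:layers}. We use the notation
\[
|F|_0=\sum_k\|F_k\|_\infty,\qquad|F|_1=\sum_k|k|\,\|F_k\|_{C^1},\qquad\chi=RF,\qquad\Gamma=A\nabla\chi\cdot\nabla\chi .
\]

\subsection{Proof of Theorem \ref{thm:rate}}
Call a family $g=g_\eps$ of nonnegative functions in $L^\infty(O)$ \emph{admissible} if, uniformly in small $\eps$ and in $x\in O$,
\[
\fint_{Q_r(x)}g\lesssim\frac1r\quad(\ell\leq r\leq r_0),\qquad R\big(g\one_{Q_\ell(x)}\big)(x)\lesssim\ell .
\]

\begin{lemma}\label{lem:corrector}
Let $F$ be real and bounded, with $\av F=0$. Then $\|\chi\|_\infty\lesssim\ell^2|F|_0$. If moreover $F\in C_c^\infty(O)$ and $|F|_1\leq1$, then $\ell^{-3}\Gamma$ is admissible, with constants independent of $F$.
\end{lemma}

\begin{lemma}\label{lem:potential}
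If $g$ is admissible, then $\|Rg\|_\infty\lesssim1$. If $g,g'$ are admissible, then for every small $\rho>0$,
\[
\limsup_{\eps\to0}\|R(g-g')\|_\infty\leq C\rho+C_\rho\limsup_{\eps\to0}\,\sup_\phi\Big|\int\phi\,(g-g')\Big| ,
\]
where $\phi$ ranges over invariant functions with $\|\phi\|_\infty+\operatorname{Lip}\phi\leq1$. The constants depend on $g,g'$ only through their admissibility constants.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
After multiplying by an invariant cutoff, we may assume $F\in C_c^\infty(O)$. It\^o's formula and Lemma \ref{lem:corrector} give, for $t\leq T$,
\begin{equation}\label{eq:ito}
\int_0^{t\wedge\tau_O}F(X^\eps_s)\dd s=N_t+\chi(x)-\chi(X^\eps_{t\wedge\tau_O})+\mu\int_0^{t\wedge\tau_O}\chi(X_s^\eps)\dd s=N_t+O(\ell^2|F|_0),
\end{equation}
where $N$ is a martingale with $N_0=0$ and quadratic variation $\int_0^{t\wedge\tau_O}\Gamma(X^\eps_s)\dd s$. Optional stopping gives \eqref{eq:weak}. By the two lemmas, $\E_xN_T^2\leq e^{\mu T}R\Gamma(x)\lesssim\ell^3|F|_1^2$. Doob's inequality then gives \eqref{eq:strong}, in the form
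\begin{equation}\label{eq:strong2}
\E_x\sup_{t\leq T}S_t^2\lesssim\ell^3|F|_1^2 .
\end{equation}

If $G$ is smooth on $[0,t]\times\overline O$ and $\av G=0$, the same calculation with the corrector $RG(s)$ gives
\begin{equation}\label{eq:timedep}
\Big|\E_x\int_0^{t\wedge\tau_O}G(s,X^\eps_s)\dd s\Big|\lesssim\ell^2\sup_s\big(|G(s)|_0+|\partial_sG(s)|_0\big).
\end{equation}
The function $\bar u(t,x)=\E_x\varphi(\bar X_{t\wedge\bar\tau})$ is invariant. It is smooth on $[0,T]\times\overline D$, since $\varphi$ has compact support in $D$. Apply It\^o's formula to $\bar u(t-s,X_s^\eps)$, and use \eqref{eq:timedep} on $D$ with $G(s)=(L-\bar L)\bar u(t-s)$. This proves \eqref{eq:law}.

For the lower bounds, let $u(t,x)$ be the quantity inside the absolute value in \eqref{eq:weak} or \eqref{eq:law}. It solves $\partial_tu=\cL u+G$ in $D$, with $G=F$ or $G=(L-\bar L)\bar u(t)$ respectively. Choose a nonzero $\varrho\geq0$ in $C_c^\infty(0,T)$, supported where $G_k(t,x_0)\neq0$. Let $\zeta$ be a cutoff between $Q_\ell(x_0)$ and $Q_{2\ell}(x_0)$. On its support $\eps^{-1}|k\cdot\omega|\lesssim\ell^{-2}$. Therefore
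\[
|Q_\ell|\lesssim\iint\varrho\zeta|G_k|^2=\iint u\,(-\partial_t-\cL^*)\big(\varrho\zeta\overline{G_k}\big)\lesssim\ell^{-2}|Q_\ell|\sup|u| ,
\]
which proves (1).

For (2), take a nonnegative bump supported in a small fixed ball around $x_0$ and within distance $h=c\ell$ of $\Sigma$, and average it over the action. This produces an invariant $\zeta\geq0$, supported in a fixed compact set $K\subset D$, with $\int\zeta\approx h$ and $\|\zeta\|_{H^1}\lesssim h^{-1/2}$. On its support $|F_k|\gtrsim1$ and $|k\cdot\omega|\lesssim h^m$. Testing $(\mu-\cL)\chi=F$ with $\zeta\overline{F_k}$ and using $|\chi|\lesssim\ell^2$, we find
\[
h\lesssim(c^m+\ell^2)h+h^{-1/2}\|\nabla\chi\|_{L^2(K)} .
\]
For a small fixed $c$ this gives $\int_K\Gamma\gtrsim\ell^3$. Let $R_D$ be the resolvent on $D$. By Lemma \ref{lem:hom} below, $R_D^*1$ converges uniformly to the solution of the averaged problem, which is positive in $D$. Together with the Markov property, this gives
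\[
\ell^3\lesssim\int_D\Gamma\,R_D^*1=\int_DR_D\Gamma\lesssim\sup_{x\in D}\E_x\int_0^{T\wedge\tau}\Gamma(X_s^\eps)\dd s=\sup_{x\in D}\E_xN_{T\wedge\tau}^2 .
\]
Since $\ell^4\ll\ell^3$, claim (2) follows from \eqref{eq:ito}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
Here $m=1$, so $\eps=\ell^3$. The remaining ingredient locates the energy of the corrector.

\begin{lemma}\label{lem:layer}
The real functions in $C_c^\infty(O)$ with $\av F=0$ contain a subspace $\mathcal A$, dense for $|\cdot|_1$, with the following properties. For $F\in\mathcal A$, only finitely many $\gamma^k$ are nonzero on $\Sigma_k$, we have $\|\nabla\chi\|_1=o(\sqrt\eps)$, and for every continuous invariant $\phi$,
\begin{equation}\label{eq:layer}
\lim_{\eps\to0}\frac1\eps\int\phi\,\Gamma=\sum_{k\in\mathcal P}\int_{\Sigma_k}\frac{\phi\,\gamma^k}{|\nabla(k\cdot\omega)|}\dd\mathcal H^{d-1}.
\end{equation}
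The functions $\gamma^k$ are continuous and invariant near $\Sigma_k\cap\overline O$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
First let $F\in\mathcal A$, and stop all processes on leaving $O$.

\emph{Step 1: the quadratic variation.} If $g$ is admissible, then $\sup_x\E_x\int_0^Tg(X^\eps_s)\dd s\lesssim1$. By the Markov property, every moment of this integral is bounded uniformly in $\eps$. For admissible $g,g'$, put $J_t=\int_0^t(g-g')(X^\eps_s)\dd s$ and $\kappa=\|R(g-g')\|_\infty\lesssim1$. As in \eqref{eq:ito}, $|\E(J_T-J_t\mid\mathcal F_t)|\lesssim\kappa$. Hence $\E J_T^2=2\E\int_0^T(J_T-J_t)\dd J_t\lesssim\kappa$. Doob's inequality for $\E(J_T\mid\mathcal F_t)$ now gives
\begin{equation}\label{eq:close}
\E\sup_{t\leq T}J_t^2\lesssim\|R(g-g')\|_\infty .
\end{equation}

Let $\varrho$ be a smooth probability density supported in $(0,1)$, and set
\[
g^\delta=\sum_k\gamma^k\delta^{-1}\varrho(k\cdot\omega/\delta),
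\]
summing over the finitely many $k$ that contribute to \eqref{eq:layer}. By \eqref{eq:occ} and \eqref{eq:sublevel}, $g^\delta$ is admissible for $\ell\leq\delta$, with constants independent of $\delta$. As $\delta\to0$, it converges weakly to the measure in \eqref{eq:layer}. Let $N^\eps=\eps^{-1/2}N$, with quadratic variation $\Lambda^\eps$. The test functions in Lemma \ref{lem:potential} form a compact subset of $C(\overline O)$. That lemma, \eqref{eq:layer} and \eqref{eq:close} therefore give
\begin{equation}\label{eq:bracket}
\lim_{\delta\to0}\limsup_{\eps\to0}\E\sup_{t\leq T}\Big|\Lambda_t^\eps-\int_0^tg^\delta(X^\eps_s)\dd s\Big|^2=0 .
\end{equation}
The function $\eps^{-1/2}|\nabla\chi|\lesssim1+\Gamma/\eps$ is also admissible, and tends to zero in $L^1$. Comparing it with $g'=0$ gives
\begin{equation}\label{eq:cross}
\E\Big(\int_0^{T\wedge\tau_O}\eps^{-1/2}|\nabla\chi|(X^\eps_s)\dd s\Big)^2\longrightarrow0 .
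\end{equation}

\emph{Step 2: the limit.} Let $Y^\eps$ be the image of $X^\eps$ in the compact space obtained from $\overline O/\T^n$ by collapsing the boundary to a point. Invariant functions $\phi\in C_c^\infty(O)$ separate the points of this space, and $\phi(X^\eps)$ is an It\^o process with uniformly bounded coefficients. So $Y^\eps$ is tight. By \eqref{eq:bracket}, so is $\Lambda^\eps$, and hence $N^\eps$. Let $(Y,N^0,\Lambda^0)$ be a subsequential limit, with natural filtration $\mathcal G$.

For $\phi$ as above and $t\leq T$, let $u$ solve $\partial_su+\bar Lu=0$ in $O$, with $u(t)=\phi$ and zero boundary values. Then $u(s,Y_s^\eps)$ is a martingale plus the time integral of $(L-\bar L)u$. The covariation of this martingale with $N^\eps$ tends to zero by \eqref{eq:cross}. The time integral tends to zero in $L^2$ by the argument for \eqref{eq:close}, since its integrand is bounded and its conditional increments are $O(\ell^2)$ by \eqref{eq:timedep}. The moment bounds of Step 1 allow us to pass to the limit. Thus
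\[
u(s,Y_s),\qquad N^0_s,\qquad(N^0_s)^2-\Lambda^0_s,\qquad u(s,Y_s)N^0_s
\]
are $\mathcal G$-martingales. The first of these identifies the law of $Y$ as that of the image of $\bar X$. By \eqref{eq:bracket}, $\Lambda^0_t=\lim_{\delta\to0}\int_0^tg^\delta(Y_s)\dd s$. The quadratic variation of $k\cdot\omega(\bar X)$ has density $\av{a^k}(\bar X)$. The occupation times formula and the right continuity of local time in the level \cite[Chapter VI]{RY} thus identify $\Lambda^0$ with \eqref{eq:clock}, with $O$ in place of $D$.

We conclude with the usual argument for conditionally Gaussian limits \cite{Jac}. If $\xi=\prod_i\phi_i(Y_{t_i})$, then between consecutive $t_i$ the martingale $\E(\xi\mid\mathcal G_s)$ is a function of the past multiplied by some $u(s,Y_s)$. It is therefore orthogonal to $N^0$. Such products and the constants span a dense subspace of $L^2(\sigma(Y))$. For a deterministic step function $h$, the process $\exp(i\int h\dd N^0+\frac12\int h^2\dd\Lambda^0)$, stopped when $\Lambda^0$ reaches a given level, is one plus a bounded stochastic integral against $N^0$. Its conditional expectation given $Y$ is therefore one. Letting the level tend to infinity,
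\[
\E\Big(e^{i\int_0^Th\dd N^0}\,\Big|\,Y\Big)=e^{-\frac12\int_0^Th^2\dd\Lambda^0}.
\]
So $(Y,N^0)$ has the law of $(Y,\beta\circ\Lambda^0)$. Since $\bar X$ is elliptic and $\partial D$ is smooth, stopping on leaving $D$ is almost surely a continuous operation on paths. By \eqref{eq:ito} and $\ell^2=o(\sqrt\eps)$, the theorem holds for $F\in\mathcal A$.

\emph{Step 3: general $F$.} Ellipticity gives $\partial_t\vartheta^k\approx1$, so $\gamma^k\lesssim(\sum_j|F_{jk}|)^2$ by Parseval's identity. On $\Sigma_k\cap\overline D$ we have $\av{a^k}\gtrsim|k|^2$, and Tanaka's formula gives $\E\mathsf L^k_{T\wedge\bar\tau}\lesssim|k|$. Hence $\E\Lambda_T\lesssim|F|_0^2$. Since $\sqrt{\Lambda_t}$ is a seminorm in $F$, the clock depends continuously on $F$, uniformly in $t$ and in probability. Together with \eqref{eq:strong2} and the density of $\mathcal A$, this completes the proof.
\end{proof}

\subsection{Proof of the bounds on the corrector}\label{sec:bounds}
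We return to general $m$. The next three lemmas hold for both $R$ and $R^*$, with the same proofs. To cover both, write the operator as $\cL=\cL_0+c_0$, where $\cL_01=0$ and $\mu-c_0\geq1$. Everything rests on the following Poincar\'e inequality, which we prove at the end of this subsection.

\begin{lemma}\label{lem:poincare}
Let $w=Rf$ with $f\in L^2$. There are numbers $\nu_k\geq0$ with $\sum_k\nu_k^2\lesssim\|w\|_{H^1}^2$ such that the following holds. Let $k\neq0$, $\lambda\geq1$ and $h=\ell\lambda^{-1/2}$, and put
\[
E_k(\lambda)=\begin{cases}O&\text{if }\lambda\leq|k|^{2/(m+2)},\\ O\cap\{|k\cdot\omega|\geq\lambda\ell^m\}&\text{otherwise.}\end{cases}
\]
Then on $E_k(\lambda)$ we can write $w_k=w'+w''$, where
\[
\|w'\|_2\lesssim h\nu_k,\qquad\|w''\|_p\lesssim h^2\|f_k\|_p\quad(p=2,\infty).
\]
\end{lemma}

Choosing $\lambda=|k|^{2/(m+2)}$ and summing over $k$ gives
\begin{equation}\label{eq:gain}
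\Big(\sum_k|k|^{\frac2{m+2}}\|w_k\|_2^2\Big)^{1/2}\lesssim\ell\|w\|_{H^1}+\ell^2\|f\|_2 .
\end{equation}
We first use this to obtain the mean value inequality.

\begin{lemma}\label{lem:mean}
Let $x\in O$ and $\ell\leq r\leq r_0$. Let $u\in\bigcap_{p<\infty}W^{2,p}(O)$ vanish on $\partial O\cap Q_r(x)$, and suppose that $f=(\mu-\cL)u$ is bounded. Then
\[
|u(x)|\lesssim\fint_{Q_r(x)}|u|+r^2\|f\|_{L^\infty(Q_r(x))} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:occ} we may subtract $R(f\one_{Q_r})$, and so assume that $f=0$ in $Q_r$ and that $u$ is real. For $p\geq1$, the function $v=|u|^p$ then satisfies $\cL_0v\geq0$ weakly in $Q_r\cap O$. Let $r/2\leq\rho'<\rho\leq r$, with $\rho-\rho'=\delta r$. Let $\eta$ be a cutoff between $Q_{\rho'}$ and $Q_{(\rho+\rho')/2}$. Then
\[
(r^{-2}+\mu-\cL)(\eta v)\leq g:=(r^{-2}+\mu-c_0)\eta v-v\cL_0\eta-A\nabla\eta\cdot\nabla v .
\]
The field $Z$ appears neither in $\cL_0\eta$ nor in Caccioppoli's inequality for $v$. Hence $\|g\|_2\lesssim(\delta r)^{-2}\|v\|_{L^2(Q_\rho)}$, with a constant independent of $p$.

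Let $w\in H_0^1(O)$ solve $(r^{-2}+\mu-\cL)w=g$. By comparison $\eta v\leq w$, and the energy estimate gives $\|w\|_2+r\|w\|_{H^1}\lesssim r^2\|g\|_2$. Since $w=R(g-r^{-2}w)$ and $\ell\leq r$, \eqref{eq:gain} shows that the invariant function
\[
\mathcal E=\av{w^2+r^2|\nabla w|^2}+\sum_k|k|^{\frac2{m+2}}|w_k|^2
\]
satisfies $\int\mathcal E\lesssim r^4\|g\|_2^2$.

Consider $(y,\theta)\mapsto w(\theta y)$ on $B_{3r}\times\T^n$, whose Fourier coefficients in $\theta$ are $w_k(y)$. After rescaling the ball to unit size, its squared $H^{1/(m+2)}$ norm is $\lesssim\fint_{B_{3r}}\mathcal E$. Sobolev embedding and \eqref{eq:tubes} give, for a fixed $p_*>2$,
\[
\Big(\fint_{Q_{\rho'}}v^{p_*}\Big)^{2/p_*}\lesssim\Big(\fint_{B_{3r}}\av{|w|^{p_*}}\Big)^{2/p_*}\lesssim\fint_{B_{3r}}\mathcal E\lesssim\frac{r^4\|g\|_2^2}{|Q_r|}\lesssim\delta^{-4}\fint_{Q_\rho}v^2 .
\]
Moser's iteration over $p=(p_*/2)^j$ yields $\sup_{Q_{\rho'}}|u|\lesssim\delta^{-C}(\fint_{Q_\rho}u^2)^{1/2}$. By Young's inequality,
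\[
\sup_{Q_{\rho'}}|u|\leq\frac12\sup_{Q_\rho}|u|+C\delta^{-2C}\fint_{Q_r}|u| .
\]
The standard iteration over the radii \cite[Chapter 4]{HL} absorbs the first term.
\end{proof}

Next we compare $R$ with the averaged resolvent.

\begin{lemma}\label{lem:hom}
Let $v=Rf$, and let $\bar v\in H_0^1(O)$ solve $(\mu-\bar L)\bar v=\av f$. For $k\neq0$ and $\lambda\geq1$,
\[
\|v_k\|_{L^2(E_k(\lambda))}\lesssim\ell^2\lambda^{-1/2}\|f\|_2,\qquad\|v-\bar v\|_\infty\lesssim\ell^{\frac2{d+2}}\|f\|_\infty .
\]
The function $\bar v$ is invariant, and $\|\bar v\|_\infty+\operatorname{Lip}\bar v\lesssim\|f\|_\infty$.
\end{lemma}

\begin{proof}
Uniqueness and elliptic regularity give the last assertion, as well as $\|\bar v\|_{H^2(O)}\lesssim\|f\|_2$. Since $Z\bar v=0$, we have $w:=v-\bar v=Rg$ with $g=f-(\mu-L)\bar v$. Here $\av g=0$ and $\|g\|_2\lesssim\|f\|_2$. By \eqref{eq:energy} and \eqref{eq:gain},
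\[
\|w\|_{H^1}^2\lesssim\|g\|_2\|w-\av w\|_2\lesssim\|g\|_2\big(\ell\|w\|_{H^1}+\ell^2\|g\|_2\big).
\]
Thus $\|w\|_{H^1}\lesssim\ell\|f\|_2$. As $v_k=w_k$, the first bound follows from Lemma \ref{lem:poincare}.

For the second, let $\|f\|_\infty\leq1$. If $Q_r(x)\subset O$, apply Lemma \ref{lem:mean} to $v-\bar v(x)$. Otherwise $|\bar v|\lesssim r$ on $Q_r(x)$, and we apply it to $v$. In both cases
\[
|w(x)|\lesssim r+r^{-d/2}\|w\|_2\lesssim r+r^{-d/2}\ell .
\]
Now take $r=\ell^{2/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corrector}]
Fix $x\in O$, and centre all tubes at $x$.

\emph{Step 1: the uniform bound.} Assume $|F|_0\leq1$. Let $v=R^*f$ with $\|f\|_2\leq1$, let $\ell\leq r\leq r_0$, and put $\lambda=(r/\ell)^{1/2}$. By \eqref{eq:sublevel}, the part of $Q_{2r}\cap O$ outside $E_k(\lambda)$ has measure $\lesssim(\ell/r)^{1/2}|Q_r|$. Use Lemma \ref{lem:hom} with parameter $1$ on that part, and with parameter $\lambda$ on the rest. The Cauchy--Schwarz inequality gives
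\[
\int_{Q_{2r}}|v_k|\lesssim\ell^2(\ell/r)^{1/4}|Q_r|^{1/2}\qquad(k\neq0).
\]
Let $F^r=F\one_{Q_{2r}\setminus Q_r}$. Since $\int F^rv=\sum_{k\neq0}\int_{Q_{2r}\setminus Q_r}F_{-k}v_k$, duality shows that $\|RF^r\|_2$ obeys the same bound. As $F^r$ vanishes on $Q_r$, Lemma \ref{lem:mean} gives
\[
|RF^r(x)|\lesssim\ell^2(\ell/r)^{1/4}.
\]
These bounds sum to $O(\ell^2)$ over $r=2^j\ell\leq r_0$, $j\geq0$. The part of $F$ in $Q_\ell$ contributes $O(\ell^2)$ by \eqref{eq:occ}. The remaining part $F'$ vanishes on $Q_{r_0}$, and $\|RF'\|_2\lesssim\ell^2$ by the same duality with $\lambda=1$. It too contributes $O(\ell^2)$, by Lemma \ref{lem:mean}.

\emph{Step 2: the energy in a tube.} Now let $F\in C_c^\infty(O)$ with $|F|_1\leq1$, and let $\eta$ be a cutoff between $Q_{2r}$ and $Q_{3r}$. Put $\mathsf v=(\ell/r)|Q_r|$. We must show that $\int_{Q_r}\Gamma\lesssim\ell^2\mathsf v$.

The function $R((1-\eta)F)$ is $O(\ell^2)$ by Step 1, and solves the homogeneous equation in $Q_{2r}\cap O$. By Caccioppoli's inequality, its energy in $Q_r$ is $\lesssim\ell^4r^{-2}|Q_r|\leq\ell^2\mathsf v$. So it suffices to prove, for $u=R(\eta F)$, that
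\begin{equation}\label{eq:goal}
\|u\|_{H^1}^2\lesssim\ell\,\mathsf v^{1/2}\|u\|_{H^1}+\ell^2\mathsf v .
\end{equation}
For each $k\neq0$, partition $Q_{3r}\cap O$ into the sets
\[
U_{k,\lambda}=\{\lambda\leq\max(1,\ell^{-m}|k\cdot\omega|)<2\lambda\},\qquad\lambda=1,2,4,\dots
\]
Then $U_{k,\lambda}\subset E_k(\lambda)$, and $|U_{k,\lambda}|\lesssim\lambda^{1/m}\mathsf v$ by \eqref{eq:sublevel}. Lemma \ref{lem:poincare} with $p=\infty$ gives
\begin{equation}\label{eq:dyadic}
\int_{U_{k,\lambda}}|u_k|\lesssim\lambda^{\frac1{2m}-\frac12}\,\ell\,\mathsf v^{1/2}\|u\|_{H^1}+\lambda^{\frac1m-1}\ell^2\mathsf v .
\end{equation}
If $m\geq2$ this is summable in $\lambda$, and \eqref{eq:goal} follows from \eqref{eq:energy}.

If $m=1$, we first remove the nonresonant part of $F$. With $V=\eps^{-1}k\cdot\omega$, define real functions $\psi\in H_0^1(O)$ and $g$ by
\[
\psi_k=\eta F_k\frac{iV}{V^2+\ell^{-4}},\qquad g_k=\frac{\eta F_k}{1+\ell^4V^2},\qquad\text{so that}\quad\eta F=g-\eps^{-1}Z\psi .
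\]
On $U_{k,\lambda}$ we have $|\psi_k|+|\nabla\psi_k|\lesssim\ell\lambda^{-1}|k|\,\|F_k\|_{C^1}$ and $|g_k|\lesssim\lambda^{-2}\|F_k\|_\infty$. In particular $\|\psi\|_{H^1}\lesssim\ell\,\mathsf v^{1/2}$. Integrating by parts and using the equation for $u$,
\[
\int\eta Fu=\int gu+\int\psi\,(\mu-L)u-\int\psi\,\eta F .
\]
The last integral vanishes, because the contributions of $k$ and $-k$ cancel. The second is $\lesssim\|\psi\|_{H^1}\|u\|_{H^1}$. The first is estimated by \eqref{eq:dyadic}, now with the summable weight $\lambda^{-2}$. This proves \eqref{eq:goal}.

\emph{Step 3: the innermost tube.} Let $\zeta$ be a cutoff between $Q_\ell$ and $Q_{2\ell}$. Since $|\chi|\lesssim\ell^2$,
\[
\cL(\zeta^2\chi^2)=\zeta^2\Gamma+2\zeta^2\chi(\mu\chi-F)+\chi^2L(\zeta^2)+4\zeta\chi A\nabla\zeta\cdot\nabla\chi\geq\tfrac12\zeta^2\Gamma-C\ell^2\one_{Q_{2\ell}} .
\]
Hence $\frac12\zeta^2\Gamma\leq-(\mu-\cL)(\zeta^2\chi^2)+C\ell^2\one_{Q_{2\ell}}$. Applying $R$ and \eqref{eq:occ} gives $R(\zeta^2\Gamma)\lesssim\ell^4$, as required.
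\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
Fix $x$, and put $g^r=g\one_{Q_{2r}\setminus Q_r}$ for $\ell\leq r\leq r_0/2$. By Lemma \ref{lem:mean} and \eqref{eq:occ},
\[
Rg^r(x)\lesssim\fint_{Q_r}Rg^r=\frac1{|Q_r|}\int g^r\,R^*\one_{Q_r}\lesssim r .
\]
Summing dyadically gives $R(g\one_{Q_\rho})(x)\lesssim\rho$ for $\ell\leq\rho\leq r_0/2$. The same calculation bounds the contribution from outside $Q_{r_0/2}$ by $C\|g\|_1$, and $\|g\|_1\lesssim1$ by a finite covering. This proves the first claim.

For the second, let $\eta$ be a cutoff between $Q_\rho$ and $Q_{2\rho}$. We have just shown that $|R(\eta(g-g'))(x)|\lesssim\rho$. Put $u=R((1-\eta)(g-g'))$ and $f=\one_{Q_\rho}\operatorname{sgn}u$. By Lemma \ref{lem:mean},
\[
|u(x)|\lesssim\rho^{-d}\int fu=\rho^{-d}\int(1-\eta)(g-g')R^*f .
\]
By Lemma \ref{lem:hom}, $R^*f$ is uniformly within $O(\ell^{2/(d+2)})$ of an invariant function of bounded Lipschitz norm. Since $g$ and $g'$ are bounded in $L^1$, the claim follows.
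\end{proof}

It remains to establish the Poincar\'e inequality.

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
Write the equation as $\eps^{-1}Zw=K-\Div J-f$, where $J=\frac12A\nabla w$ and $K=(\mu-c_0)w-b\cdot\nabla w$. The torus acts unitarily on square integrable functions and vector fields, and commutes with $\nabla$, $\Div$ and $Z$. Taking the $k$-th mode, with $V=\eps^{-1}k\cdot\omega$, gives
\begin{equation}\label{eq:mode}
iVw_k=K_k-\Div J_k-f_k .
\end{equation}
Set $\nu_k=\|\nabla w_k\|_2+\|J_k\|_2+\|K_k\|_2$. Then $\sum_k\nu_k^2\lesssim\|w\|_{H^1}^2$ by orthogonality.

Cover $E_k(\lambda)$ by balls $B$ of radius $h$, centred in this set, such that the balls $4B$ have bounded overlap. If $2B\not\subset O$, then $w_k$ vanishes on a fixed proportion of $4B$. Thus $\|w_k\|_{L^2(B)}\lesssim h\|\nabla w_k\|_{L^2(4B)}$, and we take $w''=0$ on $B$.

Suppose now that $2B\subset O$, and put $\mathsf s=\sup_{2B}(|V|+h|\nabla V|)$. We claim that $\mathsf s\gtrsim h^{-2}$. If $\lambda\leq|k|^{2/(m+2)}$, then $|k|h^{m+2}\geq\eps$, and the claim follows from \eqref{eq:taylor}. Otherwise $|V|\geq h^{-2}$ at the centre of $B$.

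Let $\zeta$ be an ordinary cutoff between $B$ and $2B$, and define
\[
c_B=\int\zeta V^2w_k\Big/\int\zeta V^2 .
\]
By \eqref{eq:taylor}, $\int\zeta V^2\gtrsim\mathsf s^2|B|$. So $c_B$ is the mean of $w_k$ against a probability density bounded by $C/|B|$, and the usual Poincar\'e inequality gives
\[
\|w_k-c_B\|_{L^2(B)}\lesssim h\|\nabla w_k\|_{L^2(2B)} .
\]
Testing \eqref{eq:mode} with $\zeta V$ shows that $c_B=c'_B+c''_B$, where
\[
|c'_B|\lesssim\frac1{\mathsf s}\fint_{2B}\big(|K_k|+h^{-1}|J_k|\big)\lesssim h\fint_{2B}\big(|K_k|+|J_k|\big),\qquad|c''_B|\lesssim h^2\fint_{2B}|f_k| .
\]
Take $w''=c''_B$ on $B$. Assigning each point to one ball and summing, with bounded overlap, proves the lemma.
\end{proof}

\subsection{Proof of the asymptotics in the resonant layers}\label{sec:layers}
Throughout this subsection $m=1$. By \eqref{eq:R}, each $\Sigma_k$ is a smooth hypersurface near $\overline O$. If $k,k'$ are linearly independent, then \eqref{eq:R} applied to their linear combinations shows that $\Sigma_k$ and $\Sigma_{k'}$ meet transversally there.

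\begin{proof}[Proof of Lemma \ref{lem:layer}]
\emph{Step 1: the space $\mathcal A$.} Fix $k\in\mathcal P$ and choose $q\in\Z^n$ with $k\cdot q=1$. The projection $\Pi f=\sum_jf_{jk}$ is the average over the subgroup $\{\theta:k\cdot\theta=0\text{ in }\T\}$. On its range $Z=(k\cdot\omega)\partial_q$, where $\partial_q=q\cdot\partial$. Write $a=a^k$, and on the invariant open set $\{a>0\}$ put $\alpha=\Pi a/\av a$. This function is positive and has mean one along each orbit of $\partial_q$. The flow of $\alpha^{-1}\partial_q$ is therefore a smooth circle action of period $2\pi$, and it commutes with $\Pi$. Expanding $\alpha^{-1}\Pi F$ in Fourier modes for this action gives
\begin{equation}\label{eq:expansion}
\Pi F=\sum_{j\neq0}\alpha g^j,\qquad\Pi g^j=g^j,\qquad\partial_qg^j=ij\alpha g^j,
\end{equation}
with convergence in $C^\infty$ on compact subsets of $\{a>0\}$. Changing variables along an orbit shows that $g^j=\frac1{2\pi}\int_0^{2\pi}f^k(t)e^{-ij\vartheta^k(t)}\dd t$. In particular $g^0=\av F=0$, and
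\[
\gamma^k=2\pi\sum_{j\neq0}|g^j|^2/|j|
\]
is continuous and invariant.

Let $\mathcal A$ consist of the real finite sums of functions $G\in C_c^\infty(O)$ of the following two kinds:
\begin{enumerate}
\item[(a)] $G=G_{k}$ for some $k\neq0$, with support disjoint from $\Sigma_{k}$;
\item[(b)] $G=\alpha g$ for some $k\in\mathcal P$ and $j\neq0$, where $\operatorname{supp}g\subset\{a>0\}$, $\Pi g=g$ and $\partial_qg=ij\alpha g$.
\end{enumerate}
To approximate a given $F$, truncate its Fourier series, split each $\Pi F$ with an invariant cutoff equal to one near $\Sigma_k$, and truncate \eqref{eq:expansion}. This proves density. For $F\in\mathcal A$, only the terms of kind (b) with index $k$ contribute to $\Pi F$ on $\Sigma_k$. So only finitely many $\gamma^k$ are nonzero on $\Sigma_k$.

\emph{Step 2: the correctors.} For $G$ of kind (a), the function $\psi=i\eps G/(k\cdot\omega)$ satisfies $RG=\psi-R(\mu-L)\psi$. By \eqref{eq:energy},
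\begin{equation}\label{eq:nonres}
\|RG\|_{H^1}\lesssim\eps\|G/(k\cdot\omega)\|_{H^1},
\end{equation}
which is $o(\sqrt\eps)$.

Let $G=\alpha g$ be of kind (b). From now on constants may depend on $G$, $k$ and $j$. Introduce the profile
\[
\Psi_j(x,z)=\int_0^\infty\exp\big(ijzs-\tfrac16\av a(x)j^2s^3\big)\dd s,\qquad ijz\Psi_j+\tfrac12\av a\,\partial_z^2\Psi_j=-1 ,
\]
familiar from resonance broadening \cite{Dup}. It is invariant in $x$. Integration by parts in $s$ shows that $\Psi_j$ and all its derivatives are $O((1+|z|)^{-1})$ on $\operatorname{supp}g$. We evaluate these functions at $z=k\cdot\omega/\ell$, and set $\psi=\ell^2g\Psi_j$. We claim that
\begin{equation}\label{eq:profile}
\|RG-\psi\|_{H^1}=o(\ell^{3/2}).
\end{equation}

We have $\eps^{-1}Z\psi=ijz\alpha g\Psi_j$, and the leading term of $L\psi$ is $\frac12ag\,\partial_z^2\Psi_j$. Therefore
\[
G-(\mu-\cL)\psi=H\partial_z^2\Psi_j+O\Big(\frac\ell{1+|z|}\Big),\qquad H=\tfrac12(a-\Pi a)g .
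\]
For $1<p<2$, the last error has $L^p$ norm $O(\ell^{1+1/p})$. Since $L^p\subset H^{-1}$ for $p$ close to $2$, it is $o(\ell^{3/2})$ in $H^{-1}$.

To handle the first term, put $\mathsf n=\nabla(k\cdot\omega)/|\nabla(k\cdot\omega)|^2$. For any fixed smooth $H'$ supported in the invariant set $\operatorname{supp}g$,
\[
H'\partial_z^2\Psi_j=\ell\Div(H'\,\partial_z\Psi_j\,\mathsf n)+O\Big(\frac\ell{1+|z|}\Big).
\]
By \eqref{eq:energy} and the coarea formula,
\begin{equation}\label{eq:trace}
\limsup_{\eps\to0}\ell^{-3/2}\|R(H'\partial_z^2\Psi_j)\|_{H^1}\leq C\|H'\|_{L^2(\Sigma_k)},
\end{equation}
with $C$ independent of $H'$. Now $\Pi H=0$, so $H$ contains only modes $k'$ that are not parallel to $k$. For these, $\Sigma_{k'}\cap\Sigma_k$ is a null set in $\Sigma_k$. Hence $H$ can be approximated in $L^2(\Sigma_k)$ by finite sums of functions $H'=H'_{k'}$ supported in $\operatorname{supp}g\setminus\Sigma_{k'}$. For each of them, \eqref{eq:nonres} gives
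\[
\|R(H'\partial_z^2\Psi_j)\|_{H^1}=O(\eps\ell^{-1/2})=o(\ell^{3/2}).
\]
Applying \eqref{eq:trace} to the approximation error proves \eqref{eq:profile}.

\emph{Step 3: the energy.} Let $F\in\mathcal A$, and collect its terms of kind (b) into one function $g^{k,j}$ for each pair $(k,j)$, with profile $\Psi_{k,j}$. By Step 2,
\[
\eps^{-1/2}\nabla\chi=\ell^{-1/2}\sum_{k,j}g^{k,j}\,\partial_z\Psi_{k,j}\,\nabla(k\cdot\omega)+o(1)\quad\text{in }L^2 .
\]
The sum has $L^1$ norm $O(\ell^{1/2}|\log\ell|)$, so $\|\nabla\chi\|_1=o(\sqrt\eps)$.

Insert this expansion into $\eps^{-1}\int\phi\,A\nabla\chi\cdot\overline{\nabla\chi}$. Products with different $k$ contribute $O(\ell|\log\ell|^2)$, by transversality. For equal $k$, all factors except $a\,g^{k,j}\overline{g^{k,j'}}$ are invariant, and
\[
\av{a\,g^{k,j}\overline{g^{k,j'}}}=\av a\av{\alpha\,g^{k,j}\overline{g^{k,j'}}}=\av a\,|g^{k,j}|^2\one_{\{j=j'\}} .
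\]
The last step uses $\partial_q(g^{k,j}\overline{g^{k,j'}})=i(j-j')\alpha g^{k,j}\overline{g^{k,j'}}$. Finally, Plancherel's theorem gives
\[
\av a\int_\R|\partial_z\Psi_{k,j}|^2\dd z=\frac{2\pi}{|j|}\int_0^\infty\av a\,j^2s^2e^{-\av aj^2s^3/3}\dd s=\frac{2\pi}{|j|}.
\]
The coarea formula and dominated convergence now yield \eqref{eq:layer}.
\end{proof}

\end{document}
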